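\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}

\title{Global Well-Posedness of the Full Compressible Navier--Stokes System with Bounded Density in 3D Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
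We study a viscous, heat-conducting ideal gas in a three-dimensional exterior domain with slip and Neumann boundary conditions, or in the whole space. We prove global existence and uniqueness for initial densities that are merely bounded, so that arbitrary discontinuities, large oscillations and vacuum are admitted. The initial velocity is in $H^1$, the temperature perturbation is in $L^2(\rho_0dx)$, and there is no compatibility condition. Smallness is required of one explicit product of Leray type, and uniqueness needs no smallness at all. The region of low density shrinks exponentially fast.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\te$ of a viscous, heat-conducting polytropic gas obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\rho\dot u=\mathcal Lu-\na P,\\
c_v\rho\dot\te=\kappa\Delta\te+H.
\end{cases}
\end{equation}
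Here $\dot f=f_t+u\cdot\na f$, $\mathcal Lu=\mu\Delta u+(\mu+\lambda)\na\div u$, and
\[
P=R\rho\te,\quad c_v=\frac R{\gamma-1},\quad H=\Phi-P\div u,\quad \Phi=\lambda(\div u)^2+\frac\mu2|\na u+(\na u)^{\rm tr}|^2 .
\]
The constants satisfy $\mu,\kappa,R>0$, $2\mu+3\lambda\ge0$ and $\gamma>1$.

Let $\Omega=\mathbb R^3\setminus\bar D$ be the domain exterior to a smooth, bounded, simply connected domain $D$. The case $\Omega=\mathbb R^3$ is also allowed. The outer normal $n$ is extended to a smooth field with bounded support. We prescribe
\begin{gather}
u\cdot n=0,\quad \curl u\times n=0,\quad\na\te\cdot n=0\quad\text{on }\partial\Omega,\label{bc}\\
(\rho,\rho u,\rho\te)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\te_0),\qquad(\rho,u,\te)\to(1,0,1)\ \text{ as }|x|\to\infty.\label{ic}
\end{gather}

Smooth solutions near equilibrium go back to Matsumura--Nishida \cite{MN}. Hoff \cite{H97} constructed global weak solutions with discontinuous density close to a constant. Small-energy classical solutions with vacuum and large oscillations are due to Huang--Li--Xin \cite{HLX} for barotropic flows and to Huang--Li \cite{HL} for \eqref{ns} in $\mathbb R^3$. The paper \cite{HL} also gives weak solutions with bounded density, without uniqueness. Slip conditions were treated in \cite{CL,CLL} for barotropic flows, and in \cite{LLW} for \eqref{ns} in bounded domains.

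Our starting point is the theorem of Li--Li--L\"u \cite{LLL} on \eqref{ns}--\eqref{ic}. They assume
\begin{equation}\label{old}
\rho_0-1\in H^2\cap W^{2,q},\quad u_0\in H^2,\quad\te_0-1\in H^1\cap L^\infty,\quad\mathcal Lu_0-\na P_0\in\sqrt{\rho_0}\,L^2,
\end{equation}
with $3<q<6$, together with \eqref{bc}. They obtain a unique global classical solution when the initial energy lies below a threshold depending on $\sup\rho_0$, $\sup\te_0$ and $\|\na u_0\|_{L^2}$. Explicit scaling-invariant thresholds are known in $\mathbb R^3$ for $W^{1,q}$ densities: see \cite{Li,Wen} for vacuum at infinity, and \cite{XZ} for barotropic flows with positive far-field density.

Much less is known about uniqueness when the density has no derivative. For barotropic flows it holds for linear pressure laws \cite{H06,DM} and for densities with striated regularity \cite{DFP,LZ}. Pescatore--Violini \cite{PV} recently settled the case of bounded densities and general pressure laws on the two-dimensional torus. For the full system, the closest result we know is that of Fanelli--Mart\'inez-Martini \cite{FM}. It covers more general pressure laws, but it is local in time, is set in $\mathbb R^d$, and requires the density to be striated and uniformly close to a positive constant. That paper records uniqueness in Hoff's theory for the full system as unresolved. We prove a global result for \eqref{ns} without these restrictions.

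We write $\int f=\int_\Omega f\,dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, $\|\cdot\|=\|\cdot\|_2$, $H^1_n=\{v\in H^1:v\cdot n|_{\partial\Omega}=0\}$, and
\[
\nu=2\mu+\lambda,\quad\vt=\te-1,\quad\pi=P-R,\quad G=\nu\div u-\pi,\quad\omega=\curl u .
\]
The data are only assumed to satisfy
\begin{equation}\label{data}
0\le\rho_0\le\hat\rho,\quad\rho_0-1\in L^2,\quad u_0\in H^1_n,\quad\te_0\ge0,\quad\sqrt{\rho_0}\,\vt_0\in L^2 .
\end{equation}
With $h(s)=\sqrt{1+s^2}-1$, set
\[
E_0=\int\big(\rho_0|u_0|^2+(\rho_0-1)^2+\rho_0h(\vt_0)\big),\qquad M=1+\|\na u_0\|^2+\|\sqrt{\rho_0}\,\vt_0\|^2 .
\]

\begin{definition}
A \emph{Hoff solution} on $[0,T]$ is a triple with $0\le\rho\in L^\infty(\Omega\times(0,T))$,
\begin{equation}\label{class}
\begin{gathered}
\rho-1,\ \sqrt\rho\,\vt,\ \sqrt{t\rho}\,\dot u,\ \sqrt t\,\na\te\in L^\infty(0,T;L^2),\qquad u\in L^\infty(0,T;H^1_n),\\
\sqrt\rho\,\dot u\in L^2(0,T;L^2),\qquad \vt,\ \sqrt t\,\na\te,\ \sqrt t\,\dot u,\ t\dot\te\in L^2(0,T;H^1),
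\end{gathered}
\end{equation}
such that for a.e.\ $t$, all $\varphi\in C_c^\infty(\bar\Omega)$ and all $\psi\in C_c^\infty(\bar\Omega)^3\cap H^1_n$,
\begin{equation}\label{weak}
\begin{aligned}
\int(\rho-\rho_0)\varphi&=\int_0^t\!\!\int\rho u\cdot\na\varphi,\\
\int(\rho u-\rho_0u_0)\cdot\psi&=\int_0^t\!\!\int(\rho u\otimes u:\na\psi-G\div\psi-\mu\,\omega\cdot\curl\psi),\\
c_v\int(\rho\te-\rho_0\te_0)\varphi&=\int_0^t\!\!\int\big((c_v\rho\te u-\kappa\na\te)\cdot\na\varphi+H\varphi\big).
\end{aligned}
\end{equation}
It is \emph{global} if this holds for every $T<\infty$.
\end{definition}

\begin{theorem}\label{th1}
For each $\hat\rho\ge1$ there are $\ve,C>0$, depending only on $\mu,\lambda,\kappa,R,\gamma,\hat\rho,\Omega$, with the following property. If the data satisfy \eqref{data} and
\begin{equation}\label{small}
E_0M\le\ve,
\end{equation}
then \eqref{ns}--\eqref{ic} has exactly one global Hoff solution. It satisfies
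\begin{equation}\label{bounds}
0\le\rho\le\tfrac32\hat\rho,\qquad\te\ge0,\qquad\int\big(\tfrac12-\rho(t)\big)_+\le CE_0\,e^{-Rt/(8\nu)},
\end{equation}
and, for $2<p<\infty$ and $2\le r<6$,
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|\rho-1\|_p+\|\na u\|_r+\|\na\te\|_r\big)=0 .
\end{equation}
If also $\na\rho_0\in L^2\cap L^q$ for some $q\in(3,6)$, the solution is strong: for every $T<\infty$,
\begin{equation}\label{strong}
\na\rho\in L^\infty(0,T;L^2\cap L^q),\qquad u\in L^2(0,T;H^2),\qquad\na u\in L^1(0,T;L^\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Two Hoff solutions on $[0,T]$ with the same data \eqref{data} coincide, whatever the size of the data.
\end{theorem}

\begin{cor}\label{cor}
In Theorem \ref{th1}, let $\na\rho_0\in L^2\cap L^q$ and let $\rho_0$ vanish at some point. Then for each $r\in(3,\infty)$ there is $c>0$ such that, for all large $t$,
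\[
\|\na\rho(t)\|_r\ge c\exp\Big(\frac{(r-3)R}{24\,r\nu}\,t\Big).
\]
\end{cor}

\begin{remark}
Let $C_0$ be the initial energy of \cite{LLL}, whose thermal part is $c_v\int\rho_0(\te_0-\log\te_0-1)$. Then $E_0\le C(\hat\rho)C_0$ and $\|\sqrt{\rho_0}\vt_0\|^2\le C(\sup\te_0)C_0$. So the data of \cite{LLL} satisfy \eqref{small} once $C_0$ is small. Theorem \ref{th1} removes all four conditions \eqref{old} from the existence, uniqueness and large-time statements, and its threshold is independent of $\sup\te_0$. Condition \eqref{small} is the analogue of Leray's smallness of $\|u_0\|\|\na u_0\|$.
\end{remark}

\begin{remark}
Solutions with data \eqref{data} are not classical in general, and we do not reprove the higher regularity obtained in \cite{LLL} under \eqref{old}. The solution built there satisfies \eqref{class} by \cite[Lemma 4.1 and Section 5]{LLL}. By Theorem \ref{th2} it equals ours whenever both theorems apply.
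\end{remark}

\begin{remark}
In \cite{LLL} the growth of $\|\na\rho\|_r$ comes without a rate. Exponential rates are known in bounded domains \cite{CL,LLW}, where the solution itself decays exponentially. Corollary \ref{cor} uses no decay rate.
\end{remark}

Let us describe the proof. The a priori estimates follow the scheme of \cite{H97,HL}, with a tangential correction of $\dot u$ as in \cite{CL,CLL}. The threshold \eqref{small} comes from shifting the time weight by $E_0/M$.

The main difficulty is uniqueness. The pressure difference is controlled only in a negative norm. Hence $\na(u_1-u_2)$ is not controlled in $L^2$, while the heating $H$ is quadratic in $\na u$. We split $u_1-u_2=w+z$, where $z$ is a gradient and $\nu\div z=P_1-P_2$. This is the effective velocity of \cite{Has,DFP}, and a related splitting is used in \cite{PV}. We then use the algebraic identity
\begin{equation}\label{null}
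H=(G-R)\div u+\mu|\omega|^2+2\mu N(u,u),\qquad N(v,w)=\partial_iv^j\partial_jw^i-\div v\div w .
\end{equation}
Since $G$ is regular and $N$ is a null form, every derivative of $z$ in $H_1-H_2$ can be integrated by parts. The same identity gives existence without strong compactness of the density.

The density difference is measured in $\dot W^{-1,3}$; see \cite{H06,DM,HSWZ} for such negative norms. As $u$ need not be Lipschitz, we conclude by Yudovich's argument \cite{Y}, letting $p\to\infty$ in $\|\na u\|_p=O(p)$. The heating costs a factor $p^2$, which is too much for that argument. Giving $\|z\|^2$ the weight $p$ reduces the cost to $p$. A logarithmic weight plays a comparable role in \cite{PV}.

Section 2 gathers the tools. Sections 3 and 4 contain the a priori estimates. Theorem \ref{th2} is proved in Section 5, and the other two statements in Section 6.

\section{Preliminaries}

We begin with the standard local theory; see \cite{Tani,MN} and \cite[Lemma 2.1]{LLL}.

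\begin{lemma}\label{local}
Let $(\rho_0-1,u_0,\vt_0)\in H^3$ satisfy \eqref{bc}, $\inf\rho_0>0$, $\inf\te_0>0$, and
\begin{equation}\label{comp}
(\mathcal Lu_0-\na P_0-\rho_0u_0\cdot\na u_0)\cdot n=0\quad\text{on }\partial\Omega .
\end{equation}
For some $T_0>0$, depending on the data only through the $H^3$ norm and the two infima, there is a unique solution with $\rho,\te>0$ and
\[
(\rho-1,u,\vt)\in C([0,T_0];H^3),\quad(u,\vt)\in L^2(0,T_0;H^4),\quad(u_t,\te_t)\in C([0,T_0];H^1).
\]
\end{lemma}

We call such solutions \emph{smooth}. By the equations, $(u_t,\te_t)\in L^2_tH^2\cap H^1_tL^2$. Condition \eqref{comp} says that $u_t\cdot n=0$, so it persists in time.

The following inequalities hold for $f\in H^1$, $\varphi\in C_c^\infty(\bar\Omega)$, $1<m<3$ and $\rho\ge0$:
\begin{equation}\label{sob}
\begin{gathered}
\|\varphi\|_{3m/(3-m)}\le C\|\na\varphi\|_m,\qquad\|f\|_\infty\le C\|f\|_6^{1/2}\|\na f\|_6^{1/2},\\
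\|f\|\le C\big(\|\sqrt\rho f\|+\|\rho-1\|^{2/3}\|\na f\|\big).
\end{gathered}
\end{equation}
For the first two see \cite{CM}. The third follows from $|\{\rho<1/2\}|\le4\|\rho-1\|^2$.

\begin{lemma}[\cite{Miy,SS}]\label{helm}
The orthogonal projection $\Q$ of $L^2$ onto gradient fields is bounded in $L^p$ for $1<p<\infty$. The gradients of functions in $C^\infty_c(\bar\Omega)$ are dense among the gradient fields in $L^2\cap L^p$.
\end{lemma}

Put $\|f\|_{-1,p}=\sup\{|\int f\varphi|:\varphi\in C_c^\infty(\bar\Omega),\ \|\na\varphi\|_{p'}\le1\}$. If $\|f\|_{-1,2}<\infty$, let $\N f\in\Q L^2$ be defined by $\int\N f\cdot\na\varphi=-\int f\varphi$. Thus $\div\N f=f$, $\curl\N f=0$ and $\N f\cdot n=0$. Lemma \ref{helm}, duality and \eqref{sob} give
\begin{equation}\label{N}
\|\N f\|_p\le C_p\|f\|_{-1,p},\qquad\|\N f\|_6\le C\|f\| .
\end{equation}

\begin{lemma}[\cite{vW,LMR,CLL}]\label{dc}
Let $v\in L^2$ with $\div v,\curl v\in L^2$, and let $2\le p\le6$, $k\ge0$. If $v\cdot n=0$, then
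\[
\|\na v\|\le C(\|\div v\|+\|\curl v\|),\quad\|\na v\|_{W^{k,p}}\le C(\|\div v\|_{W^{k,p}}+\|\curl v\|_{W^{k,p}}+\|\na v\|).
\]
If $v\times n=0$, then $\|\na v\|_p\le C(\|v\|_p+\|\div v\|_p+\|\curl v\|_p)$. If $v\cdot n=0$ and $\curl v\times n=0$, then $\|v\|_{H^{k+2}}\le C(\|\mathcal Lv\|_{H^k}+\|v\|_{H^1})$.
\end{lemma}

\begin{lemma}\label{yud}
For $v\in H^1_n$ and $2\le p<\infty$, with $C$ independent of $p$,
\[
\|\na v\|_p\le Cp\Big(\|\na v\|+\|\div v\|_\infty+\|\curl v\|_{H^1}^{1/2}\big(\|\curl v\|_{H^1}+\|\na\curl v\|_6\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
The field $v-\Q v$ is tangential and solenoidal. By Lemma \ref{dc} and \eqref{sob}, its gradient is bounded in $L^2\cap L^\infty$ by the last term in the bracket.

Write $\Q v=\na\phi$. Then $\|\na\phi\|_\infty\le C\|\div v\|_{L^2\cap L^\infty}$ for the same reasons. Take a ball $B\supset\bar D$ and $\chi\in C_c^\infty(B)$ equal to $1$ near $\bar D$, and let $\phi$ have mean zero on $\Omega\cap B$. The Laplacians of $\chi\phi$ and $(1-\chi)\phi$ are bounded in $L^2\cap L^\infty$ by $C\|\div v\|_{L^2\cap L^\infty}$. To $(1-\chi)\phi$ we apply the Calder\'on--Zygmund inequality in $\mathbb R^3$, whose constant is $O(p)$. The function $\chi\phi$ solves a homogeneous Neumann problem in the smooth bounded domain $\Omega\cap B$. For that problem a bounded right side gives second derivatives in $bmo$ \cite{CDS}, and the John--Nirenberg inequality gives the factor $p$.
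\end{proof}

\begin{lemma}\label{comm}
If $v\in H^1_n\cap W^{1,6}$, $f\in H^1_n$ and $\curl f=0$, then
\[
\|v\cdot\na f-\Q(v\div f)\|_m\le C\big\||\na v||f|\big\|_m,\qquad m=2,3 .
\]
\end{lemma}

\begin{proof}
We have $v\cdot\na f=\na(v\cdot f)-f^j\na v^j$. The field $\partial_j(v^jf-f^jv)$ is orthogonal to gradients, by antisymmetry and because $v\cdot n=f\cdot n=0$. Hence
\[
v\cdot\na f-\Q(v\div f)=-(I-\Q)(f^j\na v^j)+\Q(f\cdot\na v-f\div v).\qedhere
\]
\end{proof}

For a Hoff solution, $u_t,\te_t\in L^2(t_0,T;L^2+L^{3/2})$ when $t_0>0$. So $u\cdot\psi$ and $\te\varphi$ are admissible test functions in the continuity equation. It follows that for a.e.\ $t$ and all $\psi\in H^1_n$, $\varphi\in H^1$,
\begin{equation}\label{var}
\int(\rho\dot u\cdot\psi+G\div\psi+\mu\,\omega\cdot\curl\psi)=0,\qquad\int(c_v\rho\dot\te\varphi+\kappa\na\te\cdot\na\varphi)=\int H\varphi .
\end{equation}
We use throughout the quantities
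\begin{gather*}
X=\|\sqrt\rho u\|^2+\|\rho-1\|^2+\|\sqrt\rho\vt\|^2+\|\na u\|^2,\qquad Y=\|\sqrt\rho\dot u\|^2+\|\na\te\|^2+\|\na u\|^2,\\
Z=\|\na\dot u\|^2+\|\na^2\te\|^2,\qquad a=X^{1/2}(1+Y)^{1/2},\qquad W=|\na u|+\rho|\vt|+|\rho-1|,\\
g=1+\|(\te,G)\|_\infty+\|(\na\te,\na G)\|_3+\sup_{p\ge2}p^{-1}\|\na u\|_p .
\end{gather*}
Note that $|G|+|\pi|\le CW$.

\begin{lemma}\label{ell}
For a Hoff solution, a.e.\ $t$ and $2\le p\le6$,
\begin{gather}
\|\na G\|_p\le C\|\rho\dot u\|_p,\qquad\|\na\omega\|_p\le C(\|\rho\dot u\|_p+Y^{1/2}),\label{e1}\\
\|W\|_6^2\le C(1+Y),\quad\|W\|_3^2+\|u\|_\infty^2\le Ca,\quad\|\na u\|_4^4+\|\vt\na u\|^2\le C(aY+X),\label{e2}\\
\|(G,\vt)\|_\infty\le CY^{1/4}Z^{1/4},\qquad g\le C(1+Y)^{1/4}(1+Y+Z)^{1/4}.\label{e3}
\end{gather}
Here $C$ depends on the solution only through bounds for $\|\rho\|_\infty$ and $\|\rho-1\|$.
\end{lemma}

\begin{proof}
Taking $\psi=\N f$ with $f\in C_c^\infty(\Omega)$ in \eqref{var} gives $\na G=\Q(\rho\dot u)$. Then \eqref{var} says that $\mu\curl\omega=\na G-\rho\dot u$ and $\omega\times n=0$. Lemmas \ref{helm} and \ref{dc} give \eqref{e1}, and then
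\[
\|W\|_6\le C(Y^{1/2}+\|\rho-1\|_6),\qquad\|\rho-1\|_6^3\le C\|\rho-1\| .
\]
Now \eqref{e2} follows from \eqref{sob} and
\[
\|W\|_3^2\le\|W\|\|W\|_6,\qquad\|\na u\|_4^4\le\|\na u\|\|\na u\|_6^3,\qquad\|\vt\na u\|\le\|\vt\|_6\|\na u\|_3 .
\]
Finally $\|\rho\dot u\|_6+\|\na\te\|_6\le CZ^{1/2}$, so \eqref{e3} follows from \eqref{sob}, \eqref{e1} and Lemma \ref{yud}.
\end{proof}

\section{A priori estimates (I): lower-order estimates}

Let $(\rho,u,\te)$ be a smooth solution on $[0,T]$ with $\rho_0\le\hat\rho$. In this section $E_0\in(0,1]$ and $M\ge1$ may be any upper bounds for the quantities so named in Section 1. Put
\begin{gather*}
\tau=E_0/M,\qquad\si=\min\{1,t+\tau\},\qquad\si_0=\min\{1,t\},\\
E=\int\big(\rho|u|^2+(\rho-1)^2+\rho h(\vt)\big),\qquad A(T)=\sup_{[0,T]}(E+\si X)+\int_0^T(\|\na u\|^2+\si Y)\,dt .
\end{gather*}
Then $E\le X$ and $A(0)\le3E_0$. All time intervals are tacitly intersected with $[0,T]$.

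\begin{pro}\label{pr}
There are $K\ge3$ and $\ve_0\in(0,1]$, depending only on $\mu,\lambda,\kappa,R,\gamma,\hat\rho,\Omega$, such that if $E_0M\le\ve_0$ and
\begin{equation}\label{boot}
\rho\le2\hat\rho,\qquad A(T)\le2KE_0,
\end{equation}
then $\rho\le\frac32\hat\rho$ and $A(T)\le KE_0$.
\end{pro}

This follows from Lemmas \ref{l2} and \ref{l4}. In the rest of the section we assume \eqref{boot} and $E_0M\le\ve_0\le(2K)^{-2}$. Since $E_0^2=E_0M\tau$,
\begin{equation}\label{tau}
E_0\le\sqrt{\ve_0\tau},\qquad A(T)\le2K\sqrt{\ve_0\tau}\le\sqrt\tau\le1 .
\end{equation}
The constants $c,C$ do not depend on $K$, $T$, $E_0$, $M$ or $\inf\rho_0$.

\begin{lemma}\label{l1}
If $\ve_0$ is small in terms of $K$, then $\sup_{[0,1]}E+\int_0^1X\,dt\le CE_0$.
\end{lemma}

\begin{proof}
The quantity $E_m=\int(\frac12\rho|u|^2+R(\rho\log\rho-\rho+1))$ is comparable to $\|\sqrt\rho u\|^2+\|\rho-1\|^2$. Testing the momentum equation with $u$ gives
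\begin{equation}\label{mech}
E_m'+\nu\|\div u\|^2+\mu\|\omega\|^2=R\int\rho\vt\div u .
\end{equation}
Test the temperature equation with $h'(\vt)$. Since $h''\ge0$, $|h'|\le1$ and $\te|h'(\vt)|\le2|\vt|$,
\[
c_v\Big(\int\rho h(\vt)\Big)'\le C\|\na u\|^2+C\|\sqrt\rho\vt\|^2 .
\]
Adding a large multiple of \eqref{mech} and using Lemma \ref{dc}, we get
\begin{equation}\label{en}
E(t)+\int_0^t\|\na u\|^2\le CE_0+C\int_0^t\|\sqrt\rho\vt\|^2 .
\end{equation}
On $\{|\vt|\le1\}$ we have $\vt^2\le Ch(\vt)$. Elsewhere $\rho\vt^2\le C(\rho h(\vt))^{4/5}|\vt|^{6/5}$. Therefore
\[
\|\sqrt\rho\vt\|^2\le CE+CE^{4/5}\|\na\te\|^{6/5}.
\]
With $A=A(T)$, H\"older's inequality and \eqref{tau} give
\[
\int_0^1E^{4/5}\|\na\te\|^{6/5}\le A^{7/5}\Big(\int_0^1\si^{-3/2}\Big)^{2/5}\le CA\Big(\frac A{\sqrt\tau}\Big)^{2/5}\le CK^{7/5}\ve_0^{1/5}E_0\le E_0
\]
for small $\ve_0$. Gr\"onwall's inequality in \eqref{en} finishes the proof.
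\end{proof}

\begin{lemma}\label{l2}
$A(T)\le C_*E_0$ with $C_*$ independent of $K$. We fix $K=\max\{3,C_*\}$.
\end{lemma}

\begin{proof}
Test the temperature equation with $\vt$ and add \eqref{mech}. For $B_1=E_m+\frac{c_v}2\|\sqrt\rho\vt\|^2$ this gives
\begin{equation}\label{B1}
B_1'+c\|\na u\|^2+\kappa\|\na\te\|^2\le\int\vt(\Phi-R\rho\vt\div u)\le C\|\na\te\|\|\na u\|\|W\|_3 .
\end{equation}
Next test $\rho\dot u=\na G-\mu\curl\omega$ with $u_t$, and use
\begin{gather*}
\nu\div u_t=G_t-\gamma R\div u-\div(\pi u)+(\gamma-1)(\kappa\Delta\te+\Phi-\pi\div u),\\
\int G\div u=-\tfrac12(\|\sqrt\rho u\|^2)'-\mu\|\omega\|^2 .
\end{gather*}
For $B_2=\frac1{2\nu}\|G\|^2+\frac\mu2\|\omega\|^2+\frac{\gamma R}{2\nu}\|\sqrt\rho u\|^2$ we obtain, by \eqref{e1},
\begin{equation}\label{B2}
\begin{aligned}
B_2'+\|\sqrt\rho\dot u\|^2&\le\int\rho\dot u\cdot(u\cdot\na u)+C\int\big((W|u|+|\na\te|)|\na G|+W|\na u||G|\big)\\
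&\le C\|\sqrt\rho\dot u\|\big(\|\na\te\|+\|\na u\|\|W\|_3\big).
\end{aligned}
\end{equation}
For a large constant $C_1$, the sum $B=C_1B_1+B_2$ is comparable to $X$. By \eqref{B1}, \eqref{B2} and \eqref{e2}, it satisfies $B'+2cY\le C\|\na u\|^2X^{1/2}(1+Y)^{1/2}$. As $\|\na u\|^2\le Y$, Young's inequality yields
\[
B'+cY\le C(\|\na u\|^2+\|\na u\|^4)B .
\]
By \eqref{tau}, $\int_0^T(\|\na u\|^2+\|\na u\|^4)\le A+A^2/\tau\le2$. Multiplying by $\si$ and applying Gr\"onwall's inequality and Lemma \ref{l1}, we find
\[
\sup_{[0,T]}\si X+\int_0^T\si Y\le C\tau X(0)+C\int_0^1X\le CE_0 .
\]
The remaining terms of $A(T)$ are covered by Lemma \ref{l1} for $t\le1$, and by this bound for $t\ge1$.
\end{proof}

The next estimates are needed only on time intervals of unit length.

\begin{lemma}\label{l3}
Let $Z_1=Z+\|\sqrt\rho\dot\te\|^2+\|\na u\|_4^4$. For every $s\ge0$,
\begin{gather}
\sup_{[0,T]}\si_0\si Y+\int_s^{s+1}\si_0\si Z_1\,dt\le CE_0,\label{lev2}\\
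\sup_{[0,T]}\si_0^2\si\|\sqrt\rho\dot\te\|^2+\int_s^{s+1}\si_0^2\si\|\na\dot\te\|^2dt\le CE_0 .\label{lev3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\Lambda=(1+a)Y+X+X^3$.

\smallskip\noindent\textbf{Step I: The velocity.}
Let $b=(u^iu^j\partial_in^j)\,n$ and $U=\dot u+b$. Differentiating $u\cdot n=0$ along $u$ shows that $U\cdot n=0$ on $\partial\Omega$. Since $n$ has bounded support, \eqref{e2} gives
\[
\|b\|^2\le CX^2,\qquad\|\na b\|^2+\|\sqrt\rho\,\dot b\|^2\le C(\|u\|_\infty^2Y+\|u\|_6^6)\le C\Lambda .
\]
Apply $\partial_t+\div(u\,\cdot)$ to $\rho\dot u=\na G-\mu\curl\omega$ and test with $U$. No boundary term appears, and
\[
\tfrac12(\|\sqrt\rho U\|^2)'+\int(G_t\div U+\mu\,\omega_t\cdot\curl U)=\int\rho\dot b\cdot U-\int\rho\dot u\cdot(u\cdot\na U).
\]
Moreover,
\begin{align*}
G_t&=\nu\div\dot u-\nu\partial_iu^j\partial_ju^i-u\cdot\na G+P\div u-R\rho\dot\te,\\
\omega_t&=\curl\dot u-\na u^i\times\partial_iu-u\cdot\na\omega .
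\end{align*}
By Lemma \ref{ell}, therefore,
\begin{equation}\label{Gt}
\|G_t-\nu\div U\|^2+\|\omega_t-\curl U\|^2\le C\|\sqrt\rho\dot\te\|^2+C\Lambda .
\end{equation}
Lemma \ref{dc}, applied to $U$, now gives
\begin{equation}\label{U}
(\|\sqrt\rho U\|^2)'+c\|\na\dot u\|^2\le C\|\sqrt\rho\dot\te\|^2+C\Lambda .
\end{equation}

\noindent\textbf{Step II: The temperature.}
Lemma \ref{dc}, applied to $\na\te$, and \eqref{e2} give
\begin{equation}\label{th2d}
\|\na^2\te\|^2\le C\|\Delta\te\|^2\le C\|\sqrt\rho\dot\te\|^2+C\Lambda .
\end{equation}
Let $B_3=\kappa\|\na\te\|^2-2\int\Phi\vt$. Testing the temperature equation with $\dot\te$, we get
\[
\tfrac12B_3'+c_v\|\sqrt\rho\dot\te\|^2=\kappa\int\Delta\te\;u\cdot\na\te-\int P\dot\te\div u-\int\vt(\dot\Phi+\Phi\div u).
\]
Here $|\dot\Phi|+|\Phi\div u|\le C|\na u|(|\na\dot u|+|\na u|^2)$. So for each $\eta>0$, by \eqref{e2} and \eqref{th2d},
\begin{equation}\label{B3}
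B_3'+c_v\|\sqrt\rho\dot\te\|^2\le\eta\|\na\dot u\|^2+C_\eta\Lambda .
\end{equation}
Also
\[
\Big|\int\Phi\vt\Big|\le CY^{1/2}X^{3/4}(1+Y)^{1/4}\le\eta Y+C_\eta(X+X^3).
\]

\noindent\textbf{Step III: The proof of \eqref{lev2}.}
Take $C_2$ large and then $\eta$ small. By \eqref{U}--\eqref{B3}, the function $B_4=\|\sqrt\rho U\|^2+C_2B_3$ satisfies
\[
B_4'+cZ_1\le C\Lambda,\qquad cY-C(X+X^3)\le B_4\le C(Y+X+X^3).
\]
On $I=[s,s+2]$ use the weight $\chi=(t-s)\si$. It satisfies $0\le\chi'\le2\si$ and $\chi\le2\si^2$. We know that $X\le CE_0/\si$, $E_0^2\le\tau\le\si$ and $\int_I\si^{-2}\le C/\tau$. Hence
\[
\sup_I\chi(X+X^3)+\int_I\si(Y+X+X^3)\le CE_0,\qquad\int_Ia\le C+CE_0\Big(\int_I\si^{-2}\Big)^{1/2}\le C .
\]
It follows that $\chi Y(t)+\int_s^t\chi Z_1\le CE_0+C\int_s^ta\chi Y$ on $I$. By Gr\"onwall's inequality the left side is at most $CE_0$. As $s\ge0$ is arbitrary, \eqref{lev2} follows.

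\smallskip\noindent\textbf{Step IV: The proof of \eqref{lev3}.}
Apply $\partial_t+\div(u\,\cdot)$ to the temperature equation and test with $\dot\te$:
\[
\frac{c_v}2(\|\sqrt\rho\dot\te\|^2)'+\kappa\|\na\dot\te\|^2=\kappa\int\big(\na(u\cdot\na\te)-u\Delta\te\big)\cdot\na\dot\te+\int(\dot H+H\div u)\dot\te .
\]
The last bracket equals $\dot\Phi+\Phi\div u-R\rho\dot\te\div u-P(\div\dot u-\partial_iu^j\partial_ju^i)$. It is bounded by $C(W+\rho)(|\na\dot u|+|\na u|^2+\rho|\dot\te|)$. By \eqref{e2},
\[
c_v(\|\sqrt\rho\dot\te\|^2)'+\kappa\|\na\dot\te\|^2\le C(1+a)Z_1 .
\]
By \eqref{lev2}, $\si_0a\le C+CE_0\si^{-1/2}\le C$. Multiply by $(t-s)^2\si$, integrate over $I$, and use $t-s\le2\si_0$ and \eqref{lev2}. This gives \eqref{lev3}.
\end{proof}

\begin{lemma}\label{l4}
If $\ve_0$ is small, then \eqref{bounds} holds on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{e3}, Lemma \ref{l2} and \eqref{lev2},
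\[
\int_s^{s+1}\|G+R\rho\vt\|_\infty\le CE_0^{1/2}\Big(\int_s^{s+1}\si_0^{-1/2}\si^{-1}\Big)^{1/2}\le CE_0^{1/2}\tau^{-1/4}\le C\ve_0^{1/4}.
\]
Choose $\ve_0$ so that this is at most $\min\{R/8,\nu\log\frac65\}$. Along a particle path, $\nu(\log\rho)'=R(1-\rho)-(G+R\rho\vt)$. Thus, for $s<t$,
\begin{equation}\label{path}
\Big|\nu\log\frac{\rho(t)}{\rho(s)}-R\int_s^t(1-\rho)\Big|\le\frac R8(t-s)+\nu\log\frac65 .
\end{equation}
If $\rho(t)>\frac54\hat\rho$, let $s$ be the last earlier time with $\rho(s)=\frac54\hat\rho$. Then \eqref{path} gives $\rho(t)\le\frac65\rho(s)=\frac32\hat\rho$.

If $\rho\le\frac34$ on $[s,t]$, then \eqref{path} gives $\rho(t)\ge\frac56\rho(s)e^{R(t-s)/(8\nu)}$. So a path with $\rho(t)\le\frac12$ has $\rho<\frac34$ on all of $[0,t]$. Along it, the Jacobian of the flow is $\rho(0)/\rho(t)\le\frac65e^{-Rt/(8\nu)}$. Consequently
\[
|\{\rho(t)\le\tfrac12\}|\le\tfrac65e^{-Rt/(8\nu)}|\{\rho_0<\tfrac34\}|\le CE_0e^{-Rt/(8\nu)}.\qedhere
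\]
\end{proof}

\begin{lemma}\label{l5}
Let $e_*=\|\na u\|^2+\|\na\te\|^2+\|\rho-1\|_6^6$. Then
\[
\sup_{t\ge1}\big(X+Y+\|\na u\|_6+\|\na\te\|_6\big)+\int_1^Te_*\,dt+\sup_{s\ge1}\int_s^{s+1}|e_*'|^2dt\le C .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemmas \ref{l2} and \ref{l3}, \eqref{e2} and \eqref{th2d}. For $t\ge1$, using $\nu\div u=R(\rho-1)+G+R\rho\vt$, we have
\[
(\|\rho-1\|_6^6)'=-\int(\rho-1)^5(5\rho+1)\div u\le-c\|\rho-1\|_6^6+CY^3 .
\]
This gives the second bound, because $Y$ is bounded and integrable on $[1,T]$. For $f=u,\te$ we have $|(\|\na f\|^2)'|\le2\|\na f\|\|\na\dot f\|+C\int|\na u||\na f|^2$. Hence $|e_*'|\le C(1+\|\na\dot u\|+\|\na\dot\te\|)$, and Lemma \ref{l3} gives the third bound.
\end{proof}

\section{A priori estimates (II): higher-order estimates}

Here the smooth solution is defined on $[0,T)$ with $T<\infty$, and it satisfies the conclusions of Section 3.

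\begin{lemma}\label{l6}
For $3<q<6$, the norms in \eqref{strong} are bounded in terms of $T$, $q$, $E_0$, $M$, $\|\na\rho_0\|_{L^2\cap L^q}$ and the fixed parameters.
\end{lemma}

\begin{proof}
Let $s=\frac32-\frac3q\in(\frac12,1)$ and $g_*=(1+Y)^{(1-s)/2}(1+Y+Z)^{s/2}$. Since $\si\ge\tau$, Section 3 bounds $\int_0^T(Y+tZ)$. H\"older's inequality and $\int_0^Tt^{-s}<\infty$ then give $\int_0^Tg_*\le C$. By \eqref{e3} and interpolation,
\[
g+\|(\rho\dot u,\na\te)\|_{L^2\cap L^q}\le Cg_* .
\]
Put $f=e^2+\|\na\rho\|+\|\na\rho\|_q$. Lemmas \ref{dc} and \ref{ell} give $\|\na^2u\|_{L^2\cap L^q}\le Cg_*f$. The continuity equation then gives $f'\le C(\|\na u\|_\infty+g_*)f$.

Averaging over $\Omega\cap B(x,d)$ and using Morrey's inequality, we have for $0<d\le1$ and $p\ge2$
\[
\|\na u\|_\infty\le C\big(d^{-3/p}\|\na u\|_p+d^{1-3/q}\|\na^2u\|_q\big).
\]
Take $d=e^{-p}$ and $p=\frac q{q-3}\log f$. Then $\|\na u\|_\infty\le Cg_*\log f$, so $(\log\log f)'\le Cg_*$. This bounds $f$ and $\int_0^T\|\na u\|_\infty$. Finally $\|\vt\na\rho\|\le\|\vt\|_6\|\na\rho\|_3$, so $\|u\|_{H^2}^2\le C(1+Y)$.
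\end{proof}

\begin{lemma}\label{l7}
The solution extends as a smooth solution beyond $T$.
\end{lemma}

\begin{proof}
Constants may now depend on the solution. Since $\div u\in L^1(0,T;L^\infty)$, the continuity equation and the maximum principle bound $\rho$ and $\te$ below by positive constants. On $(T/2,T)$, Lemmas \ref{l3} and \ref{l6} and \eqref{th2d} give
\[
(u,\vt)\in L^\infty H^2,\qquad(\dot u,\dot\te,u_t,\te_t)\in L^\infty L^2\cap L^2H^1 .
\]
By Lemma \ref{dc} and the continuity equation,
\begin{gather*}
\|u\|_{H^3}\le C(1+\|\dot u\|_{H^1}+\|\rho-1\|_{H^2}),\\
\|\rho-1\|_{H^2}'\le C(\|\na u\|_\infty\|\rho-1\|_{H^2}+\|u\|_{H^3}).
\end{gather*}
Hence $\rho-1\in L^\infty H^2$, $\rho_t\in L^\infty H^1$ and $P_t\in L^2H^1$. Now consider
\begin{align*}
\rho u_{tt}-\mathcal Lu_t&=-\rho_t\dot u-\rho(u\cdot\na u)_t-\na P_t,\\
c_v\rho\te_{tt}-\kappa\Delta\te_t&=-c_v\rho_t\dot\te-c_v\rho(u\cdot\na\te)_t+H_t .
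\end{align*}
The first right side lies in $L^2L^2$. Testing with $u_{tt}$ and using Lemma \ref{dc} gives $u_t\in L^\infty H^1\cap L^2H^2$. Then the second right side lies in $L^2L^2$, and likewise $\te_t\in L^\infty H^1$. Elliptic regularity in \eqref{ns} gives $(u,\vt)\in L^\infty H^3$. Lastly,
\[
\|\rho-1\|_{H^3}'\le C(\|\rho-1\|_{H^3}+\|u\|_{H^4})\le C(1+\|u_t\|_{H^2}+\|\rho-1\|_{H^3}).
\]
So the $H^3$ norm stays bounded, and Lemma \ref{local} applies from a time close to $T$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $(\rho_i,u_i,\te_i)$, $i=1,2$, be two Hoff solutions with the same data. Write $\de f=f_1-f_2$ and $D_i=\partial_t+u_i\cdot\na$. We work for $0<t\le\min\{1,T\}$. Constants may depend on both solutions, but not on $t$ or on the parameter $p$ introduced below. In this section $g$ stands for $t^{-1/4}+g_1+g_2$. By \eqref{class} and Lemma \ref{ell},
\begin{equation}\label{reg}
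\|W_i\|+t^{1/4}\big(\|W_i\|_3+\|u_i\|_\infty\big)+t^{1/2}\big(\|W_i\|_6+\|\na\te_i\|\big)\le C,\qquad t^{1/4}g\in L^2_t .
\end{equation}

\noindent\textbf{Step I: The unknowns.}
We have $|H_i+R\div u_i|\le CW_i|\na u_i|$. Therefore $\|H_i\|_{-1,2}+\|P_iu_i\|\le Ct^{-1/4}$. By \eqref{weak} we may define
\[
\xi=\N\de\rho,\qquad z=\nu^{-1}\N\de P,\qquad w=\de u-z .
\]
The fields $\xi$ and $z$ vanish at $t=0$ and satisfy
\begin{equation}\label{pot}
\xi_t=-\Q\de(\rho u),\qquad\nu z_t=-\Q\de(Pu)+(\gamma-1)(\kappa\na\de\te+\N\de H).
\end{equation}
Thus $\xi_t\in L^\infty(L^2\cap L^6)$ and $z_t\in L^2L^2$. Together with \eqref{N} and Lemma \ref{dc}, this gives $\xi,z,w\in L^\infty H^1_n$ and
\begin{equation}\label{crude}
\|\xi\|_{L^2\cap L^6}\le Ct,\quad\|z\|=o(t^{1/2})\ \text{ as }t\to0,\quad\|z\|_6\le C,\quad\|\na z\|_3\le Ct^{-1/4}.
\end{equation}
By construction,
\begin{equation}\label{dG}
\de G=\nu\div w,\qquad\de\omega=\curl w .
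\end{equation}
We shall estimate
\[
r=\|\xi\|_3,\qquad\zeta=\|z\|,\qquad\alpha=\|\sqrt{\rho_1}w\|,\qquad\beta=\|\sqrt{\rho_1}\de\te\| .
\]
For $f,\tilde f\in H^1$,
\begin{equation}\label{dual}
\Big|\int\de\rho\,f\tilde f\Big|=\Big|\int\xi\cdot\na(f\tilde f)\Big|\le Cr\|\na f\|\|\na\tilde f\| .
\end{equation}
Since $\de(\rho u)=u_2\div\xi+\rho_1\de u$, Lemma \ref{comm} and \eqref{pot} bound $\|D_2\xi\|_3$. Using $(r^3)'=3\int|\xi|\xi\cdot D_2\xi+\int|\xi|^3\div u_2$, we get
\begin{equation}\label{r}
r'\le C\big\||\na u_2||\xi|\big\|_3+C\|\rho_1\de u\|_3 .
\end{equation}
In the same way, $\de(Pu)=\nu u_2\div z+P_1\de u$ gives
\begin{equation}\label{Dz}
\|D_2z\|\le C\Big(\big\||\na u_2||z|\big\|+\|P_1\de u\|+\|\na\de\te\|+\|\de H\|_{-1,2}\Big).
\end{equation}

\noindent\textbf{Step II: The behavior at $t=0$.}
By \eqref{weak}, $|\int\de(\rho u)\cdot\psi|\le Ct\|\na\psi\|$ for $\psi\in H^1_n$. With \eqref{dual} and \eqref{crude},
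\[
\|\sqrt{\rho_1}\de u\|^2=\int\de(\rho u)\cdot\de u-\int\de\rho\,u_2\cdot\de u\le Ct .
\]
Hence $\alpha\le Ct^{1/2}$ and $\|\rho_1\de u\|_3\le Ct^{1/4}$. Since $\|\na u_2\|_6\|\xi\|_6\le Ct^{1/2}$, \eqref{r} gives $r\le Ct^{5/4}$. Next, multiplying $\rho_1\de\te=R^{-1}\de P-\de\rho-\vt_2\de\rho$ by $\de\te$, we find
\[
\beta^2\le C\big(\zeta+\|\xi\|+r\|\na\te_2\|\big)\|\na\de\te\|=o(1)
\]
by \eqref{reg} and \eqref{crude}. In summary,
\begin{equation}\label{zero}
t^{-1}r+t^{-1/3}(\zeta+\alpha)+\beta\to0\qquad\text{as }t\to0 .
\end{equation}

\noindent\textbf{Step III: The loss caused by $\na u_i\notin L^\infty$.}
By \eqref{crude}, $t^{-1}\xi$ is bounded in $L^6$ and $t^{-1/3}z$ is bounded in $L^{18/7}$. Let $p\ge9$. H\"older's inequality gives
\[
\big\||\na u_i||f|\big\|_3\le pg\,\|f\|_3^{1-6/p}\|f\|_6^{6/p},\qquad\big\||\na u_i||f|\big\|\le pg\,\|f\|^{1-9/p}\|f\|_{18/7}^{9/p}.
\]
Also $x^{1-k/p}\le e^k(x+e^{-p})$ for $x\ge0$ and $0\le k\le p$. Taking $f=t^{-1}\xi$ and $f=t^{-1/3}z$, we obtain
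\begin{equation}\label{log}
\big\||\na u_i||\xi|\big\|_3\le Cpg(r+te^{-p}),\qquad\big\||\na u_i||z|\big\|\le Cpg(\zeta+t^{1/3}e^{-p}).
\end{equation}

\noindent\textbf{Step IV: The difference of the heating terms.}
We claim that
\begin{equation}\label{dH}
\|\de H\|_{-1,2}+\|P_1\de u\|\le CJ,\qquad J:=t^{-1/4}\|\na w\|+g\alpha+pg(\zeta+t^{1/3}e^{-p}).
\end{equation}
The second term is at most $C(\alpha+\|\rho_1\vt_1\|_3\|w\|_6+g\zeta)\le CJ$. For the first, put $v=u_1+u_2$. By \eqref{null} and \eqref{dG},
\[
\de H=\tilde H-R\div\de u+G_2\div z+2\mu N(z,v),\qquad|\tilde H|\le C(W_1+W_2)|\na w| .
\]
Let $\varphi\in C_c^\infty(\bar\Omega)$ with $\|\na\varphi\|\le1$. By \eqref{sob} and \eqref{reg},
\begin{gather*}
\Big|\int\tilde H\varphi\Big|\le Ct^{-1/4}\|\na w\|,\qquad\Big|\int\varphi\div\de u\Big|\le\|\de u\|\le C(\alpha+\|\na w\|+\zeta),\\
\Big|\int G_2\varphi\div z\Big|=\Big|\int z\cdot\na(G_2\varphi)\Big|\le Cg\zeta .
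\end{gather*}
For the last term, suppose first that $v$ is smooth and tangential. Then $N(z,v)=\div(z\cdot\na v-z\div v)$. Put $y=v^i\na n^i$. Since $z\cdot n=v\cdot n=0$, we have on $\partial\Omega$
\[
(z\cdot\na v)\cdot n=-z\cdot y=-n\cdot\big(z\times(n\times y)\big).
\]
We turn the boundary integral into a volume integral, as in \cite{CL}. Because $\curl z=0$, the result is
\[
\int N(z,v)\varphi=-\int(z\cdot\na v-z\div v)\cdot\na\varphi+\int z\cdot\curl(\varphi\,n\times y).
\]
By density this holds for all $v\in H^1_n$. The right side is at most
\[
C\big\||\na v||z|\big\|+C\zeta(\|v\|_\infty+\|\na v\|_3).
\]
With \eqref{log}, this proves \eqref{dH}.

\smallskip\noindent\textbf{Step V: Four differential inequalities.}
By \eqref{Dz}, \eqref{log} and \eqref{dH}, $\|D_2z\|\le C(J+\|\na\de\te\|)$. Since $(\zeta^2)'=2\int z\cdot D_2z+\int|z|^2\div u_2$,
\begin{equation}\label{i1}
(\zeta^2)'\le C\zeta(J+\|\na\de\te\|).
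\end{equation}

Write $z=z^\flat+z^\sharp$ with $z^\flat=\frac R\nu\N(\rho_1\de\te)$ and $z^\sharp=\frac R\nu\N(\te_2\de\rho)$. Both are well defined: $\int\te_2\de\rho\,\varphi=-\int\xi\cdot\na(\te_2\varphi)$ and \eqref{sob} give $\|\te_2\de\rho\|_{-1,m}\le Cg\|\xi\|_m$ for $m=2,3$. By \eqref{N}, $\|z^\sharp\|_3\le Cgr$ and $\|z^\flat\|_6\le C\beta$. Pointwise, $|z|\le2|z^\sharp|+(2|z||z^\flat|)^{1/2}$. Therefore
\[
\|z\|_3\le Cgr+C(\zeta\beta)^{1/2}.
\]
Also $\|\rho_1w\|_3\le C(\alpha\|\na w\|)^{1/2}$. Thus \eqref{r} and \eqref{log} give
\begin{equation}\label{i2}
r'\le Cpg(r+te^{-p})+C(\alpha\|\na w\|+\zeta\beta)^{1/2}.
\end{equation}

Away from $t=0$, both $w$ and $\de\te$ lie in $L^\infty H^1\cap H^1L^2$. For such $f$, the continuity equation gives $(\int\rho_1|f|^2)'=2\int\rho_1f\cdot D_1f$. We have
\begin{align*}
\de(\rho\dot u)&=\rho_1\big(D_1w+D_2z+\de u\cdot\na(z+u_2)\big)+\de\rho\,\dot u_2,\\
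\de(\rho\dot\te)&=\rho_1\big(D_1\de\te+\de u\cdot\na\te_2\big)+\de\rho\,\dot\te_2 .
\end{align*}
Subtract the identities \eqref{var} for the two solutions, and take $\psi=w$ and $\varphi=\de\te$. By \eqref{dG} the viscous term is $\nu\|\div w\|^2+\mu\|\curl w\|^2$. The two convective terms are at most $C(\alpha+\zeta)t^{-1/4}\|\na w\|$ and $C(\alpha+\zeta)g\|\na\de\te\|$. Using \eqref{dual}, \eqref{dH} and Young's inequality, we arrive at
\begin{align}
(\alpha^2)'+c\|\na w\|^2&\le C\alpha(J+\|\na\de\te\|)+Ct^{-1/2}(\alpha^2+\zeta^2)+Cr^2\|\na\dot u_2\|^2,\label{i3}\\
(\beta^2)'+c\|\na\de\te\|^2&\le CJ^2+Cr^2\|\na\dot\te_2\|^2 .\label{i4}
\end{align}

\noindent\textbf{Step VI: Conclusion.}
Define
\begin{gather*}
F=t^{-2}r^2+t^{-2/3}(p\zeta^2+\alpha^2)+\beta^2+pe^{-2p},\qquad\mathcal D=t^{-2/3}\|\na w\|^2+\|\na\de\te\|^2,\\
k=t^{-2/3}+t^{2/3}g^2+t^{4/3}\|\na\dot u_2\|^2+t^2\|\na\dot\te_2\|^2 .
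\end{gather*}
The function $k$ is integrable by \eqref{class} and \eqref{reg}. It does not depend on $p$, and $g\le k$. For every $\eta>0$,
\begin{align*}
J^2&\le Ct^{1/6}\mathcal D+CpkF,\\
t^{-2/3}(p\zeta+\alpha)(J+\|\na\de\te\|)&\le\eta(J^2+\mathcal D)+C_\eta\,pkF .
\end{align*}
In differentiating $t^{-2}r^2$ we use \eqref{i2} and Young's inequality, and absorb with the term $-2t^{-3}r^2$. This gives
\[
(t^{-2}r^2)'\le CpgF+Ct^{-1}(\alpha\|\na w\|+\zeta\beta)\le\eta\mathcal D+C_\eta\,pkF .
\]
Combining these with \eqref{i1}, \eqref{i3} and \eqref{i4}, and fixing $\eta$ small, we get
\[
F'+(c-Ct^{1/6})\mathcal D\le C_3\,pkF .
\]
Choose $T_0>0$, independent of $p$, so that $CT_0^{1/6}\le c/2$ and $C_3\int_0^{T_0}k\le1$. By \eqref{zero}, $F(0+)=pe^{-2p}$. Gr\"onwall's inequality gives
\[
F(t)+\frac c2\int_0^t\mathcal D\le pe^{-p},\qquad0<t\le T_0 .
\]
Letting $p\to\infty$, we find that $\xi$, $z$, $w$ and $\de\te$ vanish on $(0,T_0)$. So the two solutions agree there.

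Suppose they agree on $(0,T_1)$ with $T_1<T$. By \eqref{weak}, $\rho$, $\rho u$ and $\rho\te$ are weakly continuous in time, so their values at $T_1$ agree. The bounds \eqref{class} survive translation in time. The argument therefore restarts at $T_1$, and the solutions agree on $[0,T]$. \qed

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor}}

\begin{pro}\label{glob}
If the data are as in Lemma \ref{local}, $\rho_0\le\hat\rho$ and $E_0M\le\ve_0$, then the smooth solution is global and satisfies all the estimates of Section 3.
\end{pro}

\begin{proof}
Both inequalities in \eqref{boot} are strict at $T=0$. By Proposition \ref{pr} and continuity they hold on the maximal interval of existence. By Lemma \ref{l7} this interval is $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $\ve=\ve_0/4$. Uniqueness is Theorem \ref{th2}. If $E_0=0$, the solution is $(1,0,1)$, so let $E_0>0$.

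\smallskip\noindent\textbf{Step I: Approximate data.}
By truncation and mollification, choose $\vt_0^j\in C_c^\infty(\Omega)$ with $\vt_0^j>-1$ and $\sqrt{\rho_0}(\vt_0^j-\vt_0)\to0$ in $L^2$.

Next extend $\rho_0$ to $\mathbb R^3$ with values in $[0,\hat\rho]$, mollify it, and take a convex combination with $1$. This gives smooth $\rho_0^j$ with $0<\inf\rho_0^j$, $\rho^j_0\le\hat\rho$ and $\rho_0^j-1\in H^3$. We can arrange that $\rho_0^j-\rho_0\to0$ and $((\rho_0^j)^{1/2}-\rho_0^{1/2})\vt_0^j\to0$ in $L^2$. If $\na\rho_0\in L^2\cap L^q$, we use a truncated Sobolev extension, and then $\na\rho_0^j$ is bounded in $L^2\cap L^q$.

Apply to $u_0$ the semigroup of the closed form $\nu\|\div v\|^2+\mu\|\curl v\|^2$ on $H^1_n$. This gives fields $v^j\in\bigcap_kH^k$ that satisfy the slip conditions and tend to $u_0$ in $H^1$. To achieve \eqref{comp}, put
\[
u_0^j=v^j+\na\big(d^3\chi(d/\eta)f\big).
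\]
Here $d$ is the distance to $\partial\Omega$, $\chi$ is a cutoff equal to $1$ near $0$, and $f$ is smooth. The corrector and its gradient vanish on $\partial\Omega$, and it tends to $0$ in $H^1$ as $\eta\to0$. It changes the left side of \eqref{comp} by $-6\nu f$. We choose $f$ so that \eqref{comp} holds, and then $\eta$ so small that $u_0^j\to u_0$ in $H^1$.

For large $j$ these data admit the upper bounds $2E_0$ and $2M$. Proposition \ref{glob} gives global smooth solutions $(\rho^j,u^j,\te^j)$ that obey Section 3 uniformly in $j$. By \eqref{sob} and $\si\ge\tau$, they are bounded in the spaces \eqref{class}.

\smallskip\noindent\textbf{Step II: Passage to the limit.}
Let $I\subset(0,\infty)$ be a compact interval. By Lemmas \ref{ell} and \ref{l3}, \eqref{Gt} and \eqref{th2d},
\begin{align*}
(u^j,\vt^j)&\ \text{ is bounded in }L^\infty(I;W^{1,6})\cap H^1(I;L^2),\\
(G^j,\omega^j)&\ \text{ is bounded in }L^\infty(I;H^1)\cap H^1(I;L^2).
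\end{align*}
Along a subsequence, $(u^j,\te^j)\to(u,\te)$ locally uniformly in $\bar\Omega\times(0,\infty)$, and the gradients converge weakly in $L^2\cap L^6$ for every $t>0$. By the continuity equation we may also assume that $\rho^j(t)\to\rho(t)$ weakly-$*$ in $L^\infty$ for every $t$.

Hence products of $\rho^j$ with polynomials in $(u^j,\te^j)$ converge weakly to the expected limits. In particular $P^j\rightharpoonup R\rho\te$. Likewise $\dot u^j\to\dot u$, $\dot\te^j\to\dot\te$ and
\[
\rho^j\dot u^j=(\rho^ju^j)_t+\div(\rho^ju^j\otimes u^j)\to\rho\dot u
\]
in distributions. By the Aubin--Lions lemma, $(G^j,\omega^j)\to(G,\omega)$ strongly in $L^2_{\rm loc}$. Since $N(u,u)=\div(u\cdot\na u-u\div u)$, identity \eqref{null} shows that $H^j\to H$ in distributions. As $H^j$ is bounded in $L^2(\Omega\times I)$, it converges weakly there.

The spatial integrals on the right of \eqref{weak} are bounded in $L^2(0,T)$ uniformly in $j$. So a short initial interval contributes uniformly little, and \eqref{weak} passes to the limit. The bounds \eqref{class} and \eqref{bounds} follow by weak lower semicontinuity, since $(\rho,m)\mapsto|m|^2/\rho$ and $\rho\mapsto(\frac12-\rho)_+$ are convex. Similarly, Lemma \ref{l6} gives \eqref{strong}.

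\smallskip\noindent\textbf{Step III: Large-time behavior.}
By Lemma \ref{l5}, the functions $e_*^j$ are bounded in $L^1(1,\infty)\cap C^{1/2}([1,\infty))$. A subsequence converges locally uniformly to a function $\bar e$. This function is integrable and uniformly continuous, so $\bar e(t)\to0$. Lower semicontinuity gives
\[
\|\na u(t)\|^2+\|\na\te(t)\|^2+\|\rho(t)-1\|_6^6\le\bar e(t).
\]
Interpolation with the uniform bounds in Lemma \ref{l5} and \eqref{bounds} yields \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{strong}, $\rho$ is continuous and $u$ has a bi-Lipschitz flow. Along this flow $\rho(t)\le\rho_0\exp\int_0^t\|\div u\|_\infty$. So $\rho(t)$ vanishes at some point $x_t$. We may assume that $\|\na\rho(t)\|_r<\infty$. By Morrey's inequality, $\rho(t)\le\frac14$ on $\Omega\cap B(x_t,d)$, where
\[
d=\min\big\{1,(C\|\na\rho(t)\|_r)^{-r/(r-3)}\big\}.
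\]
Then \eqref{bounds} gives $d^3\le Ce^{-Rt/(8\nu)}$. For large $t$ this forces $d<1$, and the claimed bound follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023).
\bibitem{CLL} G. Cai, J. Li, B. L\"u, Global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D exterior domains, arXiv:2112.05586.
\bibitem{CDS} D.-C. Chang, G. Dafni, E. M. Stein, Hardy spaces, BMO, and boundary value problems for the Laplacian on a smooth domain in $\mathbb R^N$, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{CM} F. Crispo, P. Maremonti, An interpolation inequality in exterior domains, Rend. Sem. Mat. Univ. Padova 112 (2004).
\bibitem{DFP} R. Danchin, F. Fanelli, M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, Anal. PDE 13 (2020).
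\bibitem{DM} R. Danchin, P. B. Mucha, Compressible Navier--Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023).
\bibitem{FM} F. Fanelli, M. E. Mart\'inez-Martini, Local well-posedness for viscous heat-conducting fluids with discontinuous densities, arXiv:2611.11661.
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, Int. Math. Res. Not. (2025).
\bibitem{Has} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011).
\bibitem{H97} D. Hoff, Discontinuous solutions of the Navier--Stokes equations for multidimensional flows of heat-conducting fluids, Arch. Ration. Mech. Anal. 139 (1997).
\bibitem{H06} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, SIAM J. Math. Anal. 37 (2006).
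\bibitem{HL} X. Huang, J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier--Stokes system with vacuum and large oscillations, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012).
\bibitem{LLL} Jiaxu Li, Jing Li, B. L\"u, Global classical solutions to the full compressible Navier--Stokes system in 3D exterior domains, arXiv:2208.11925.
\bibitem{LLW} Jing Li, B. L\"u, X. Wang, Global existence of classical solutions to full compressible Navier--Stokes system with large oscillations and vacuum in 3D bounded domains, arXiv:2207.00441.
\bibitem{Li} Jinkai Li, Global small solutions of heat conductive compressible Navier--Stokes equations with vacuum: smallness on scaling invariant quantity, Arch. Ration. Mech. Anal. 237 (2020).
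\bibitem{LZ} X. Liao, S. M. Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, arXiv:2405.11900.
\bibitem{LMR} H. Louati, M. Meslameni, U. Razafison, Weighted $L^p$-theory for vector potential operators in three-dimensional exterior domains, Math. Methods Appl. Sci. 39 (2016).
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983).
\bibitem{Miy} T. Miyakawa, On nonstationary solutions of the Navier--Stokes equations in an exterior domain, Hiroshima Math. J. 12 (1982).
\bibitem{PV} L. Pescatore, A. Violini, Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities, arXiv:2610.18178.
\bibitem{SS} C. G. Simader, H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in: Mathematical Problems Relating to the Navier--Stokes Equation, World Scientific, 1992.
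\bibitem{Tani} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, Publ. Res. Inst. Math. Sci. 13 (1977).
\bibitem{vW} W. von Wahl, Estimating $\nabla u$ by $\operatorname{div}u$ and $\operatorname{curl}u$, Math. Methods Appl. Sci. 15 (1992).
\bibitem{Wen} H. Wen, Global wellposedness of compressible Navier--Stokes equations with vacuum and smallness on scaling invariant quantity in $\mathbb R^3$, Adv. Math. 482 (2025).
\bibitem{XZ} L. Xu, X. Zhong, Scaling-invariant smallness and global strong solutions to the three-dimensional isentropic compressible Navier--Stokes equations with a non-vacuum far-field density, arXiv:2611.22550.
\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
\end{thebibliography}

\end{document}
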